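\documentclass[11pt,oneside,reqno]{article}
\usepackage[top=2.54cm,bottom=3cm,right=3cm,left=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Exponential contraction of the Wonham filter\\ from a quadratic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two Wonham filters driven by the same observations from different initial laws. Cohen and Fausti proved that $\tanh(\hilbert/4)$, where $\hilbert$ is their Hilbert projective distance, contracts pathwise at an explicit exponential rate. We give a short, self-contained proof of this theorem. The bound is equivalent to the non-negativity of certain quadratic expressions in the unnormalized filters, and these solve a linear differential equation with non-negative coefficients. The proof does not differentiate a maximum or use Birkhoff's theorem, and it covers all initial laws at once.
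\end{abstract}

\begin{quote}
\textbf{MSC}: 93E11, 60G35, 15B48.

\textbf{Keywords}: Nonlinear filtering, stability, Hilbert projective metric, positive linear systems.
\end{quote}

\section{Introduction}

When a finite-state Markov chain is observed in white noise, the conditional law of its current state solves a nonlinear SDE, known as the \textit{Wonham filter} \cite{won65,bain09}. To run the filter one must supply the initial law of the chain, which is rarely known. The question of \textit{stability} is whether a wrong choice is forgotten, and how quickly.

The most convenient answer is a \textit{contraction}, that is, an exponential bound with prefactor one. Such a bound can be iterated, so it also controls errors made at later times (see \cite{legland04} for discrete time). Cohen and Fausti \cite[Theorem~2.2]{cf23} established a pathwise contraction for the Wonham filter, and it is the key result behind their study of approximate filters. The aim of this paper is to prove that theorem by simpler means.

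\subsection{Discussion of known results}

Let $Q=(q_{ij})$ be the rate matrix of the chain. The relevant rate is $\lambda=2\min_{i\neq j}\sqrt{q_{ij}q_{ji}}$, an expression which goes back at least to Birkhoff and Kotin \cite{bk65}. They applied Birkhoff's contraction theorem \cite{birkhoff57} over infinitesimal time steps to show that a linear ODE with positive off-diagonal coefficients contracts the Hilbert distance $\hilbert$. Gaubert and Qu \cite{gq13} treat contraction rates of flows more generally. In filtering, Atar and Zeitouni \cite{az97a,az97b} introduced the Hilbert metric and obtained $\lambda$ as an asymptotic rate. Chigansky and Liptser \cite{cl02} and Baxendale, Chigansky and Liptser \cite[Theorem~4.3]{bcl04} then gave a bound for all times, with a prefactor, by following the largest and smallest of a family of smoothing probabilities.

The theorem of \cite{cf23} states that $\tanh(\hilbert/4)$ contracts at rate $\lambda$. This is stronger than contraction of $\hilbert$, and remains informative when the initial distance is infinite. The proof in \cite{cf23} writes $\hilbert$ as a maximum of log-ratios, differentiates it along a measurable selection of maximizing indices, and integrates a differential inequality involving $\sinh(\hilbert/2)$. Initial laws with zero entries are then reached by approximation, using semicontinuity of $\hilbert$ and stability of SDEs. Dini derivatives can replace the selection; see Zhang and Zhang \cite[Proposition~8.1]{zz26} for a related deterministic flow. That variant still works with the extremal indices, the nonlinear inequality and strictly positive solutions.

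A second route can be assembled from the literature. Cohen and Fausti \cite[Section~2.1]{cf23b} later sharpened Birkhoff's theorem to the distance $\tanh(\hilbert/4)$, and this can be combined with the small-time estimates of \cite{bk65,az97a}. The work then lies in the sharpened Birkhoff theorem and in a limit over time partitions.

\subsection{Main contributions and organization of the paper}

Our contribution is a proof which reduces the theorem to the positivity of a linear system. It has two ingredients. The first, Lemma~\ref{lemma:quadratic}, says that $\tanh(\hilbert(x,y)/4)\le u$ exactly when the matrices
\[
u\,(x+cy)(x+cy)^{\top}-c\,(xy^{\top}-yx^{\top}),\qquad c>0,
\]
have non-negative off-diagonal entries. The second, identity \eqref{eq:key}, is the product rule for these entries along the filter. It shows that they cannot become negative if $u$ decays at rate $\lambda$.

Since these expressions are polynomials, no extremal index has to be followed, no nonlinear inequality has to be integrated, and the boundary of the simplex needs no separate argument. The only results we use without proof are It\^o's formula and the convergence of Picard iteration for linear ODEs.

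Several ideas are borrowed. The reduction to a linear ODE in Lemma~\ref{lemma:linear} is due to Zakai \cite{zakai69} and Clark \cite{clark78}. The exterior product $xy^{\top}-yx^{\top}$ of two unnormalized filters appears in the Lyapunov exponent analysis of \cite{dz91,az97a}. The scalar optimization in Lemma~\ref{lemma:quadratic} is familiar from proofs of the Birkhoff--Hopf theorem (see \cite{en95}), and the arithmetic--geometric mean step which produces $\lambda$ is the one in \cite{bcl04,cf23}. Separating the diagonal of a system on pairs of states is the algebraic form of Doeblin's coupling. To our knowledge, the combination of Lemma~\ref{lemma:quadratic} with \eqref{eq:key} is new.

Section~\ref{sec:setup} fixes the model and states the theorem. Section~\ref{sec:contraction} contains the complete proof, followed by a short check that the rate is optimal. We do not revisit the error bounds for approximate filters in \cite{cf23}.

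\section{Filtering set-up and main result}\label{sec:setup}

Let $X$ be a continuous-time Markov chain on $\mathbf{N}=\{0,\dots,n\}$, $n\ge1$, with rate matrix $Q=(q_{ij})$ and initial law $\mu$. Given $h\in\R^{n+1}$ and a standard Brownian motion $W$ independent of $X$, we observe
\[
Y_t=Y_0+\int_0^t h^{X_s}\di s+W_t .
\]
Write $H=\operatorname{diag}(h)$, and let $\mathcal{S}^n\subset\R^{n+1}$ be the closed simplex of probability vectors. The conditional law $\pi_t$ of $X_t$ given the observations up to time $t$ is the $\mathcal{S}^n$-valued solution of
\begin{equation}\label{eq:wonham}
\di\pi_t=Q^{\top}\pi_t\di t+\big(H\pi_t-(\pi_t^{\top}h)\,\pi_t\big)\big(\di Y_t-\pi_t^{\top}h\di t\big),\qquad \pi_0=\mu .
\end{equation}
We denote by $\tilde\pi_t$ the solution of the same equation, driven by the same $Y$, with $\tilde\pi_0=\nu\in\mathcal{S}^n$.

\begin{notation}
Components of vectors, and of matrices other than $Q$, are written as superscripts. A dot denotes the time derivative.
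\end{notation}

For non-zero $x,y\in[0,\infty)^{n+1}$ with a common support $S$, the Hilbert projective distance is
\[
\hilbert(x,y)=\log\frac{\max_{i\in S}x^i/y^i}{\min_{j\in S}x^j/y^j}.
\]
If the supports differ, $\hilbert(x,y)=\infty$. This happens exactly when $x^iy^j>0=x^jy^i$ for some $i,j$. So in both cases, reading a positive number divided by zero as $\infty$,
\begin{equation}\label{eq:crossratio}
\hilbert(x,y)=\max_{i,j\,:\,x^iy^j>0}\ \log\frac{x^iy^j}{x^jy^i}.
\end{equation}
As in \cite{cf23b}, we set $\T(x,y)=\tanh(\hilbert(x,y)/4)$, with $\tanh\infty=1$.

\subsection{Main result}

\begin{thm}[Cohen and Fausti {\cite[Theorem~2.2]{cf23}}]\label{thm:contraction}
Let $\mu,\nu\in\mathcal{S}^n$ and $\lambda=2\min_{i\neq j}\sqrt{q_{ij}q_{ji}}$. Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:tanh}
\tanh\bigg(\frac{\hilbert(\pi_t,\tilde\pi_t)}{4}\bigg)\le\tanh\bigg(\frac{\hilbert(\mu,\nu)}{4}\bigg)e^{-\lambda t},
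\end{equation}
and consequently
\begin{equation}\label{eq:hilbert}
\hilbert(\pi_t,\tilde\pi_t)\le\hilbert(\mu,\nu)\,e^{-\lambda t}.
\end{equation}
\end{thm}

The statement in \cite{cf23} assumes $q_{ij}>0$ for $i\ne j$. This is the condition for $\lambda$ to be positive, and the proof below does not need it.

\section{Contraction in the Hilbert projective metric}\label{sec:contraction}

We first pass to coordinates in which the filter solves a linear ODE. We then express a bound on $\T$ through quadratic inequalities, and finally show that the ODE preserves them.

\subsection{Linear coordinates}

Define $L^i_t=\exp\big\{h^i(Y_t-Y_0)+\big(q_{ii}-\tfrac12(h^i)^2\big)t\big\}$, and let $A_t$ be the matrix with entries
\[
A^{ii}_t=0,\qquad A^{ij}_t=q_{ji}\,L^j_t/L^i_t\quad(i\neq j).
\]
We will use three properties of $A_t$: it is continuous in $t$, its entries are non-negative, and
\begin{equation}\label{eq:product}
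2\sqrt{A^{ij}_tA^{ji}_t}=2\sqrt{q_{ij}q_{ji}}\ge\lambda\qquad(i\neq j).
\end{equation}

\begin{lemma}[Zakai--Clark transformation]\label{lemma:linear}
Almost surely, there are non-negative, non-zero solutions of $\dot x_t=A_tx_t$, $x_0=\mu$, and $\dot y_t=A_ty_t$, $y_0=\nu$, such that $\hilbert(\pi_t,\tilde\pi_t)=\hilbert(x_t,y_t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $m_t=\pi_t^{\top}h$ and $R_t=\exp\{\int_0^tm_s\di Y_s-\frac12\int_0^tm_s^2\di s\}$, so that $\di R_t=m_tR_t\di Y_t$. By \eqref{eq:wonham} and It\^o's product rule, $\rho_t=R_t\pi_t$ satisfies
\[
\di\rho_t=Q^{\top}\rho_t\di t+H\rho_t\di Y_t .
\]
Since $\di(1/L^i_t)=(1/L^i_t)\big[((h^i)^2-q_{ii})\di t-h^i\di Y_t\big]$, the product rule applied to $x^i_t=\rho^i_t/L^i_t$ gives
\[
\di x^i_t=\frac{1}{L^i_t}\sum_{j\neq i}q_{ji}\,\rho^j_t\di t=(A_tx_t)^i\di t .
\]
Construct $y^i_t=\tilde R_t\tilde\pi^i_t/L^i_t$ from $\tilde\pi$ in the same way. The positive factors $R_t$, $\tilde R_t$ and $L^i_t$ do not change the supports, and they cancel in \eqref{eq:crossratio}.
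\end{proof}

\subsection{The Hilbert error}

For $u\ge0$ and $x,y\in\R^{n+1}$, define the matrix
\[
F(u,x,y)=u\,(x+y)(x+y)^{\top}-(xy^{\top}-yx^{\top}).
\]

\begin{lemma}\label{lemma:quadratic}
Let $x,y\in[0,\infty)^{n+1}$ be non-zero and let $u\ge0$. Then $\T(x,y)\le u$ if and only if $F^{ij}(u,x,cy)\ge0$ for all $i\neq j$ and all $c>0$.
\end{lemma}

\begin{proof}
For a pair $(i,j)$, write $\alpha=\sqrt{x^iy^j}$ and $\beta=\sqrt{x^jy^i}$. Since $\tanh\big(\frac14\log\frac{\alpha^2}{\beta^2}\big)=\frac{\alpha-\beta}{\alpha+\beta}$, formula \eqref{eq:crossratio} becomes
\begin{equation}\label{eq:T}
\T(x,y)=\max_{i,j\,:\,\alpha>0}\frac{\alpha-\beta}{\alpha+\beta}.
\end{equation}
On the other hand, $\inf_{c>0}(x^ix^j/c+c\,y^iy^j)=2\alpha\beta$, so
\[
\inf_{c>0}\frac{F^{ij}(u,x,cy)}{c}=u(\alpha+\beta)^2-(\alpha^2-\beta^2).
\]
This is always non-negative when $\alpha=0$ or $i=j$. When $\alpha>0$, it is non-negative exactly when $\frac{\alpha-\beta}{\alpha+\beta}\le u$. Comparing with \eqref{eq:T} proves the lemma.
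\end{proof}

\subsection{Proof of Theorem \ref{thm:contraction}}

\begin{proof}
Fix a path for which Lemma~\ref{lemma:linear} holds, and fix $c>0$. Set
\[
u_t=\T(\mu,\nu)\,e^{-\lambda t},\qquad z_t=x_t+cy_t,\qquad F_t=F(u_t,x_t,cy_t).
\]
Each of the matrices $zz^{\top}$, $xy^{\top}$ and $yx^{\top}$ solves $\dot M=AM+MA^{\top}$. Hence, omitting the time index,
\[
\dot F=AF+FA^{\top}-\lambda u\,zz^{\top}.
\]
The diagonal of $F$ is explicit: $F^{ii}=u\,(z^i)^2$. Substituting it, we find for $i\neq j$
\begin{equation}\label{eq:key}
\dot F^{ij}=\sum_{k\neq j}A^{ik}F^{kj}+\sum_{k\neq i}A^{jk}F^{ik}
+u\Big[A^{ij}(z^j)^2+A^{ji}(z^i)^2-\lambda z^iz^j\Big].
\end{equation}
The bracket is non-negative, by \eqref{eq:product} and the arithmetic--geometric mean inequality.

The two sums in \eqref{eq:key} involve only off-diagonal entries of $F$. So the vector $v=(F^{ij})_{i\neq j}$ solves a linear equation $\dot v=Bv+g$, where $B_t$ and $g_t$ are continuous and have non-negative entries. Lemma~\ref{lemma:quadratic} gives $v_0\ge0$. The Picard iterates of this equation, started from the constant $v_0$, are therefore all non-negative, and so is their limit $v_t$.

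As $c>0$ was arbitrary, Lemma~\ref{lemma:quadratic} now gives $\T(x_t,y_t)\le u_t$, which is \eqref{eq:tanh}. Finally, \eqref{eq:hilbert} is trivial if $\hilbert(\mu,\nu)=\infty$. Otherwise it follows from \eqref{eq:tanh}, because $\tanh$ is increasing and, by concavity, $e^{-\lambda t}\tanh r\le\tanh(e^{-\lambda t}r)$ for $r\ge0$.
\end{proof}

\begin{rmk}
The matrix $F$ has a Bayesian meaning, which the proof does not use. Suppose that $X_0$ is drawn from $\mu$ or from $\nu$, with prior odds $1:c$. Where $z^i_t>0$, the ratio $p^i_t=x^i_t/z^i_t$ is the posterior probability that $\mu$ was used, given the observations and $X_t=i$. The inequality $F^{ij}_t\ge0$ then reads $p^i_t-p^j_t\le u_t$, an oscillation bound for smoothing probabilities of the kind studied in \cite{cl02,bcl04}. Letting the prior odds vary turns this bound into the contraction of $\T$. Clearing the denominators turns its proof into \eqref{eq:key}.
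\end{rmk}

\subsection{On the optimality of the rate}

Sharpness of $\lambda$ is discussed in \cite[Section~3.4]{cf23} for a symmetric two-state chain. The small-time calculation of \cite{bk65}, applied to \eqref{eq:T}, shows that no larger rate is possible in \eqref{eq:tanh}, whatever $n$, $Q$ and $h$ may be.

\begin{prop}
Let $i\neq j$ attain the minimum defining $\lambda$, and let $\mu$ and $\nu$ be the point masses at $i$ and $j$. Then $\T(\mu,\nu)=1$ and, almost surely, $\T(\pi_t,\tilde\pi_t)=1-\lambda t+o(t)$ as $t\downarrow0$.
\end{prop}

\begin{proof}
The supports of $\mu$ and $\nu$ differ, so $\T(\mu,\nu)=1$, and the upper bound is \eqref{eq:tanh}. By Lemma~\ref{lemma:linear}, $x^i_t$ and $y^j_t$ tend to $1$, while $x^j_t=q_{ij}t+o(t)$ and $y^i_t=q_{ji}t+o(t)$. For this pair, $\alpha\to1$ and $\beta=\lambda t/2+o(t)$. Hence \eqref{eq:T} gives
\[
\T(\pi_t,\tilde\pi_t)\ge1-\frac{2\beta}{\alpha+\beta}=1-\lambda t+o(t).\qedhere
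\]
\end{proof}

This concerns a bound with prefactor one which holds for all initial laws. It is consistent with the faster decay along typical paths seen in the simulations of \cite{cf23}.

\end{document}
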